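\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
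\newtheorem{eg}[subsection]{Example}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\upshape(\roman*)}}

\begin{document}

\title{Grothendieck--Serre for constant reductive groups on simplicial toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Liu proved that generically trivial torsors under a constant reductive group on a smooth scheme over a Pr\"ufer ring are Zariski locally trivial. We extend their theorem to singular schemes: the smooth scheme may be multiplied by any simplicial toric scheme, for instance, by the quotient of an affine space by a finite diagonalizable group. The reductive group may be anisotropic, and the singularities may be non-isolated and of order divisible by the residue characteristic. We also show that the statement fails for nonconstant groups, for schemes that are only \'etale over a toric one, and for semilocal rings whose closed points lie in several torus orbits.
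\end{abstract}

\maketitle

\section{Introduction}

According to the Grothendieck--Serre conjecture, for a reductive group scheme $G$ over a regular semilocal domain $A$, the map
\[
H^1(A,G)\to H^1(\Frac A,G)
\]
should have trivial kernel. Guo and Liu \cite{GL} proved this statement for the semilocal rings of smooth schemes over a Pr\"ufer ring $R$ and for groups that are \emph{constant}, that is, defined over $R$. For Dedekind $R$, Liu \cite{Liu} has since removed the constancy assumption. In this article we relax the other assumption, smoothness.

\begin{thm}[\S\ref{proof-main}]\label{main}
Let $R$ be a Pr\"ufer domain, let $X$ be an irreducible, affine, smooth $R$-scheme, let $G$ be a reductive $R$-group scheme, and let $V$ be the toric $\bZ$-scheme of a simplicial fan. Every generically trivial $G$-torsor on $X\times V$ is Zariski locally trivial. More precisely, if $A$ is the semilocal ring of $X\times V$ at finitely many points that lie over a single torus orbit of $V$, then
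\[
\ker\bigl(H^1(A,G)\to H^1(\Frac A,G)\bigr)=\{*\}.
\]
If $R$ is a field or a Dedekind domain, then the same holds for every reductive $X$-group scheme $G$.
\end{thm}

For $V=\Spec\bZ$ one gets back the theorems of \cite{GL} and \cite{Liu}, which are inputs to the proof. We point out three features of the extension.

$\bullet$ The schemes $V$ include all quotients $\bA^n/D$ by finite diagonalizable groups acting linearly, all weighted projective spaces, and all toric surfaces. Thus the theorem applies to Veronese cones and to the singularities $xy=z^n$ and $x_1\cdots x_r=z^n$. Nothing is assumed about the residue fields or about the order of $D$.

$\bullet$ The group is not required to be split or isotropic. For anisotropic groups, the result seems to be new already when $X$ is the spectrum of a field of characteristic zero.

$\bullet$ What we prove is a permanence property, valid over any domain: if the Grothendieck--Serre statement holds for $G$ on all affine spaces over the domain, then it holds on their finite diagonalizable quotients (Theorem \ref{permanence}).

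\subsection{Known cases}
The survey \cite{Ces22} gives a detailed history. The results closest to Theorem \ref{main} are the following.
\begin{enumerate}
\item For constant groups on smooth varieties over infinite fields, the conjecture is due to Colliot-Th\'el\`ene--Ojanguren \cite{CTO} and Raghunathan \cite{Rag}. Fedorov--Panin \cite{FP} and Panin \cite{Pan} settled the equicharacteristic case. Bouthier--\v{C}esnavi\v{c}ius--Scavia \cite{BCS} treated constant groups that need not be reductive.
\item For unramified regular rings of mixed characteristic, quasi-split groups were treated in \cite{Ces22a}, constant groups in \cite{GL} and \cite{PS}, totally isotropic groups in \cite{CF}, and all reductive groups in \cite{Liu}. Recent results for ramified regular rings include \cite{Guo} and \cite{Tur}.
\item On singular schemes the statement is false in general: Ojanguren \cite{Oja} found a nontrivial, locally trivial Azumaya algebra on a normal surface, and DeMeyer--Ford \cite{DF} studied such algebras on toric varieties. In the positive direction, Gubeladze \cite{Gub} proved that vector bundles on affine toric varieties are trivial.
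\end{enumerate}

\subsection{Toroidal singularities}
In view of Theorem \ref{main}, one would like the Grothendieck--Serre statement to hold for all reductive groups over all semilocal rings with toroidal singularities, or at least on semistable curves over valuation rings. Both hopes are unfounded. In particular, constancy, which is superfluous in \cite{Liu}, is needed already on the quadric cone.

\begin{thm}[Appendix \ref{app}]\label{counter}
Let $k$ be a field of characteristic $\neq2$, and let $A$ be the local ring of $\Spec k[x,y,z]/(xy-z^2)$ at the origin. There are nontrivial, generically trivial torsors
\begin{enumerate}
\item under $\PGL_2$, over a semilocal ring of the simplicial toric variety $\Spec k[x_1,x_2,x_3,z]/(x_1x_2x_3-z^2)$;
\item under a nonconstant semisimple group scheme over $A$;
\item under a semisimple $k$-group, over a finite \'etale local $A$-algebra, provided that $k$ has a biquadratic field extension.
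\end{enumerate}
\end{thm}

The ring $A$ is also a local ring of a nodal curve over the discrete valuation ring $k[z]_{(z)}$. We do not know whether the fan in Theorem \ref{main} has to be simplicial. Our proof uses this assumption.

\subsection{Outline of the proof of Theorem \ref{main}}
It suffices to treat a torsor $E$ near the vertex of $\bA^n/D$. We argue by induction on the order of $D$ and on $n$, and the main step is to show that $E$ does not change when the last coordinate is set to zero.

In the smooth case, one would join the two torsors by a family over $\bP^1$. Here we let $D$ act on $\bP^1$ through the character of the last coordinate and pass to the quotient. This gives a proper relative curve $C$, in general not flat, with two sections $0$ and $\infty$. Away from these sections, the singularities of $C$ come from a proper subgroup of $D$, so the induction hypothesis applies there.

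An explicit rational function $\rho$ gives a torsor $\rho^*E$ on an open part of $C$ with the desired values at $0$ and $\infty$. To complete it, we perturb the graph of $\rho$ to a curve $C'$ that is highly tangent to the graph along the boundary and that meets the polar locus of a generic trivialization only away from $0$ and $\infty$. A variant of Quillen's patching argument (Proposition \ref{diagonal}) identifies the two pullbacks of $E$ to $C'$ near the polar locus and the boundary. This allows us to glue $\rho^*E$ to a trivial torsor. The outcome is trivial on the closed fibres of $C$, so its values at $0$ and $\infty$ agree.

The use of high order congruences to extend isomorphisms goes back to Quillen \cite{Qui}, and it was used by Liu \cite{Liu} to complete a torsor across the boundary of a relative curve. Modifying a torsor along a finite subscheme over which the problem is simpler is an idea of Fedorov--Panin \cite{FP}. The \'etale patching is of the kind used in \cite{Ces22a}, \cite{GL}, and \cite{CF}.

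\subsection{Notations and conventions}
Rings are commutative and unital, and $\Jac$ is the Jacobson radical. Torsors are right torsors for the \'etale topology. We write $\sO_{Y,\bx}$ for the semilocal ring of a scheme $Y$ at a finite set $\bx$ contained in an affine open.

Throughout, $M$ is a finite abelian group and $D=\Spec\bZ[M]$. An action of $D$ on $\Spec S$ is a grading $S=\bigoplus_{\mu\in M}S_\mu$, and the quotient is $\Spec S_0$. We say that the elements of $S_\mu$ have \emph{weight} $\mu$, and we reserve the word \emph{degree} for polynomials.

\section{Geometric lemmata}

This section collects elementary facts about the quotients $\bA^n/D$ and about \'etale patching.

\subsection{Diagonalizable quotients}\label{quotients}
For a domain $\Lambda$ and a tuple $\boldsymbol\chi=(\chi_1,\dots,\chi_n)\in M^n$, give the variable $y_i$ weight $\chi_i$ and put
\[
Q_\Lambda(\boldsymbol\chi)=\Spec\Lambda[y_1,\dots,y_n]_0=\bA^n_\Lambda/D.
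\]
This is an integral scheme over which $\bA^n_\Lambda$ is finite. Setting all the $y_i$ to zero defines its \emph{vertex section} $\Spec\Lambda\hookrightarrow Q_\Lambda(\boldsymbol\chi)$.

The monoid dual to a simplicial cone of dimension $n$ is of the form $\bZ^r\times\ker(\bN^n\to M)$ for a finite $M$: split off the units and pair with the primitive generators of the rays. Consequently, each orbit of a simplicial toric scheme has an open neighbourhood $\bG_m^r\times Q_\bZ(\boldsymbol\chi)$ in which it is the product of $\bG_m^r$ and the vertex section.

\begin{lemma}\label{slice}
Let $t$ be a further variable, whose weight $\chi\in M$ has order $d$. Put $\tau=t^d$, and let $\boldsymbol\chi'$ be the image of $\boldsymbol\chi$ in $(M/\langle\chi\rangle)^n$.
\begin{enumerate}
\item There is a $\Lambda[\tau^{\pm1}]$-isomorphism
\[
\Spec\Lambda[y_1,\dots,y_n,t^{\pm1}]_0\simeq Q_{\Lambda[\tau^{\pm1}]}(\boldsymbol\chi')
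\]
that carries the locus $y_1=\dots=y_n=0$ to the vertex section.
\item Let $x\in Q_\Lambda(\boldsymbol\chi)$, and let $I$ be the set of those $i$ for which $y_i^{|M|}$ is nonzero at $x$. Then $x$ lies on the vertex section of an open neighbourhood $Q_{\Lambda'}(\boldsymbol\chi'')$, where $\Lambda'$ is a Laurent polynomial ring over $\Lambda$ and $\boldsymbol\chi''$ has entries in $M/\langle\chi_i: i\in I\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\{(p,j)\in\bZ^n\times\bZ:\sum p_i\chi_i+j\chi=0\}$ projects onto the lattice $\{p\in\bZ^n:\sum p_i\chi'_i=0\}$ with kernel $d\bZ$. A splitting of this projection, restricted to $p\in\bN^n$, gives (i). For (ii), apply (i) successively with $t=y_i$ for $i\in I$.
\end{proof}

\begin{lemma}\label{patch}
Let $O$ be a semilocal ring, let $C$ be a proper $O$-scheme, let $j\colon C'\to C$ be a separated morphism, and let $Z'\subset C'$ be a closed subscheme that is proper over $O$. Suppose that $j$ is \'etale at the closed points of $Z'$ and maps them to distinct points, with trivial residue field extensions.
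\begin{enumerate}
\item The map $j$ identifies $Z'$ with a closed subscheme $Z\subset C$. Every sufficiently small open neighbourhood $C''\subset C'$ of $Z'$ is \'etale over $C$ and satisfies $C''\times_CZ=Z'$.
\item For such a $C''$ and a reductive $O$-group $G$, the category of $G$-torsors on $C$ is equivalent to that of pairs of $G$-torsors on $C\setminus Z$ and on $C''$ together with an isomorphism over $C''\setminus Z'$. This remains true after any base change on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \'etale locus of $j$ is open, so it contains $Z'$. Hence $Z'\to C$ is proper and unramified, and in particular finite. Its fibre over a closed point $c$ is empty or isomorphic to $c$, so it is a closed immersion by Nakayama's lemma. Replace $C'$ by the \'etale locus. Then $Z'$ is a section of the separated \'etale map $C'\times_CZ\to Z$, so it is open and closed in $C'\times_CZ$. Removing its complement there from $C'$ gives (i).

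The scheme $C''\times_CC''$ is covered by two opens, the diagonal and the preimage of $C\setminus Z$. Thus the data in (ii) amount to a descent datum for the \'etale cover $\{C\setminus Z,\,C''\}$ of $C$.
\end{proof}

\section{Locally trivial torsors near the diagonal}

We show that a Zariski locally trivial torsor on an open of the affine line has isomorphic fibres at nearby points, uniformly over the base. The base is not assumed to be semilocal. The proof is modelled on Quillen's patching argument \cite{Qui}.

\begin{prop}\label{diagonal}
Let $T$ be a domain, let $U\subset\bA^1_T$ be a nonempty principal open, let $G$ be a reductive $T$-group scheme, and let $E$ be a Zariski locally trivial $G$-torsor on $U$. There are an open neighbourhood $\Omega\subset U\times_TU$ of the diagonal and an isomorphism $\mathrm{pr}_1^*E\simeq\mathrm{pr}_2^*E$ over $\Omega$ that is the identity on the diagonal.
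\end{prop}

\begin{proof}
Let $z,z'$ be the coordinates on $U\times_TU$, and write $E(p)$ for the pullback of $E$ along a map $p$ to $U$. For $c\in\sO(U)$, there is a $\varphi_c\in\sO(U\times_TU)$ with
\[
c(z')-c(z)=(z'-z)\varphi_c(z,z').
\]
Let $J$ be the set of those $c\in\sO(U)$ for which there is an isomorphism $E(z)\simeq E(z+c(z)u)$ on an open neighbourhood of $\{u=0\}$ in $U\times\bA^1_u$ that is the identity along $u=0$. We need to show that $1\in J$.

\emph{The set $J$ is an ideal.} It contains $0$, and rescaling $u$ shows that it is stable under multiplication by $\sO(U)$. For $b,c\in J$, put
\[
z'=z+(b(z)+c(z))u,\qquad v=\frac{u}{1+u\varphi_c(z,z')}.
\]
Near $u=0$, the point $z'$ lies in $U$ and the function $v$ is regular. Since
\[
b(z)+c(z')=(b(z)+c(z))(1+u\varphi_c(z,z')),
\]
we have $z+b(z)v=z'-c(z')v$. The isomorphisms for $b$ and for $c$ therefore give, near $u=0$,
\[
E(z)\simeq E(z+b(z)v)=E(z'-c(z')v)\simeq E(z').
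\]
The composite is the identity along $u=0$, so $b+c\in J$.

\emph{If $c\neq0$ and $E$ has a section $e$ over $U[\frac1c]$, then $J$ contains a power of $c$.} The scheme $I=\Isom(E(z),E(z'))$ is affine and of finite type over $U\times_TU$, and it has the identity section over the diagonal. Choose generators $\xi_1,\dots,\xi_m$ of its coordinate algebra. After subtracting functions of $z$, we may assume that they vanish on the identity section. The rule $e(z)\mapsto e(z')$ is a section of $I$ over $\{c(z)c(z')\neq0\}$ that is the identity on the diagonal. Thus it has the form
\[
\xi_i\mapsto\frac{(z'-z)\,p_i}{c(z)^rc(z')^r},\qquad p_i\in\sO(U\times_TU),\quad r\geq1.
\]
Substitute $z'=z+c(z)^{2r}u$. Then $c(z')=c(z)\epsilon$ with $\epsilon=1+c(z)^{2r-1}u\varphi_c$, so $\xi_i\mapsto up_i/\epsilon^r$. These functions are regular on the integral neighbourhood of $\{u=0\}$ where $z'\in U$ and $\epsilon\neq0$, and they vanish along $u=0$. Hence the section extends to this neighbourhood and is the identity along $u=0$. This means that $c^{2r}\in J$.

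Since $E$ is Zariski locally trivial, such elements $c$ generate the unit ideal, and $1\in J$.
\end{proof}

\section{Torsors on the quotient of a relative line}

In this section we prove the following comparison result, which is the inductive step for Theorem \ref{main}.

\subsection{Setup}\label{setup}
We fix
\begin{itemize}
\item an $M$-graded domain $S$ that is finite over the semilocal ring $O=S_0$ and satisfies $S_\mu S_{-\mu}\subset\Jac(O)$ for all $\mu\neq0$;
\item a weight $\chi\in M$ of order $d\geq2$, and variables $y$ and $t$ of weight $\chi$;
\item a reductive $O$-group scheme $G$.
\end{itemize}
Put $\tau=t^d$ and $k=O/\Jac(O)$, a finite product of fields. The ring $S$ is semilocal, its maximal ideals contain every $S_\mu$ with $\mu\neq0$, and $S/\Jac(S)=k$. A bar denotes reduction along the graded map $S\to k$. For instance, $S[y]_0$ reduces to $k[y^d]$.

\begin{thm}[Section theorem]\label{section}
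Let $f,h\in S[y]_0$, let $E$ be a $G$-torsor on $U=\Spec S[y]_0[\frac1h]$, and let $s$ be a section of $E$ over $U[\frac1f]$. Put $\ov U=\Spec k[y^d][1/\ov h]\subset U$. Suppose that
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\ov h(0)\in k^\times$, and $\ov f$ is invertible on $\ov U\setminus\{y^d=0\}$;
\item the restriction of $s$ to $\ov U[1/\ov f]$ extends to a section $\ov s$ over $\ov U$;
\item the pullback of $E$ to $\Spec S[y,t^{\pm1}]_0[\frac1h]$ is Zariski locally trivial.
\end{enumerate}
Then, for every $a\in S_\chi$, the $G$-torsors $E|_{y=a}$ and $E|_{y=0}$ over $O$ are isomorphic.
\end{thm}

\subsection{The curve $C$}
Let $C=\bP^1_S/D$ be the scheme obtained by gluing $\Spec S[t]_0$ and $\Spec S[t^{-1}]_0$ along
\[
C^\circ=\Spec T,\qquad T=S[t^{\pm1}]_0.
\]
The map $\pi\colon\bP^1_S\to C$ is finite and surjective. The function $\tau$ makes $C$ finite over $\bP^1_O$, so $C$ is proper over $O$. Set-theoretically, $C\setminus C^\circ$ is the union of the two sections $0,\infty\in C(O)$, and the union of the closed fibres of $C$ is the closed subscheme $\ov C=\bP^1_k$ with coordinate $\tau$.

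We use the following Horrocks type statement \cite[Proposition~3.1]{CF}: a torsor on $\bP^1_S$ under a reductive group over a semilocal ring $S$ is pulled back from $S$ as soon as its restriction to each closed fibre is pulled back from the residue field.

\begin{lemma}\label{horrocks}
If a $G$-torsor $\cE$ on $C$ is trivial on $\ov C$, then $\cE|_0\simeq\cE|_\infty$.
\end{lemma}

\begin{proof}
By the statement just recalled, $\pi^*\cE$ is pulled back from $S$. A point $x\colon S'\to\Spec S$ gives a map $\pi_x\colon\bP^1_{S'}\to C$. Since $\pi_x^*\cE$ is pulled back from an affine $S'$-scheme, each of its sections over $0$ extends uniquely to $\bP^1_{S'}$. Evaluating this extension at $\infty$, after any base change on $S'$, gives an isomorphism $\theta(x)\colon(\cE|_0)_{S'}\simeq(\cE|_\infty)_{S'}$. We obtain an $O$-morphism
\[
\theta\colon\Spec S\to\Isom(\cE|_0,\cE|_\infty).
\]
For $\gamma\in D(S')$, the maps $\pi_{\gamma x}$ and $\pi_x$ differ by a scaling of $\bP^1_{S'}$, which fixes $0$ and $\infty$. Hence $\theta(\gamma x)=\theta(x)$. The target of $\theta$ is affine, so $\theta$ factors through $\Spec S_0=\Spec O$.
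\end{proof}

\subsection{Proof of Theorem \ref{section}}
We will construct a torsor $\cE$ as in Lemma \ref{horrocks} whose values at $0$ and $\infty$ are $E|_{y=a}$ and $E|_{y=0}$.

We may replace $f$ by $y^df$. Let $w$ be a variable of weight $0$. Homogenize $f$ and $h$ to forms in $(y,w)$, denoted by the same letters, in such a way that $w$ divides $h$. Let $e\geq1$ be the degree of $h$. By (a), on $\bP^1_k$ the set $\{h=0\}$ is finite, and
\begin{equation}\label{zeros}
\{fh=0\}=\{y=0\}\sqcup\{h=0\}.
\end{equation}

\medskip\noindent\textbf{Step 1: a family on an open part of $C$.}
Put
\[
\alpha=a+t(\tau-1),\qquad\beta=\tau^2-\tau+1.
\]
These polynomials in $t$ have weights $\chi$ and $0$. Viewed as forms of degree $2d$, they have no common zero on $\bP^1_k$, because $\ov a=0$. They therefore define an equivariant map $\rho=[\alpha:\beta]\colon\bP^1_S\to\bP^1_S$, which is nonconstant on each closed fibre. We have $\rho(0)=a$, and $\rho(\infty)=0$ because $d+1<2d$.

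The form $h(\alpha,\beta)$ has weight $0$, and its nonvanishing defines an open $C_1\subset C$. By (a), this open contains the sections $0$ and $\infty$. The substitution $y=\alpha/\beta$ defines a morphism $C_1\to U$, again denoted by $\rho$. The torsor $\rho^*E$ on $C_1$ has the desired values at $0$ and $\infty$.

\medskip\noindent\textbf{Step 2: an isomorphism near the graph.}
Put $z=y/t$, so that $S[t^{\pm1},y,w]_0=T[z,w]$. Forms of weight $0$ in $(y,w)$ thus become forms on $P=\bP^1_T$ in the coordinates $[z:w]$. The open $\{h\neq0\}\subset P$ is the principal open
\[
U_T=\Spec S[y,t^{\pm1}]_0[\tfrac1h]\subset\bA^1_T.
\]
Let $p\colon U_T\to U$ be the projection. The graph of $\rho$ gives a section $r\colon C^\circ\to P$, whose image is cut out by
\[
\ell=t^{-1}(\beta y-\alpha w),
\]
and $p\circ r=\rho$ on $C_1\cap C^\circ$.

Consider the following finite sets of closed points of $P$, lying over $\ov C$:
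\[
\bz_0=\{\tau=1,\ z=0\},\qquad\bz_1=\{\ell=0,\ h=0\},\qquad\bz=\bz_0\sqcup\bz_1.
\]
All of them lie on the graph $\{\ell=0\}$. The form $h$ is nonzero at $\bz_0$, and $z$ is nonzero at $\bz_1$. Let $W=\sO_{P,\bz}$. We trivialize $\sO(1)$ over $W$ and view forms as elements of $W$.

By (c), Proposition \ref{diagonal} applies to $p^*E$ on $U_T$. The preimage of the resulting open $\Omega$ under $(\mathrm{id},r)\colon\Spec W\to P\times_TP$ contains $\{\ell=0,\ h\neq0\}$. Therefore $h$ lies in the radical of the sum of $(\ell)$ and the ideal of the complement of this preimage. In other words, there are $b,\omega\in W$ and $c\geq1$ with
\begin{equation}\label{omega}
h^c=\omega+b\ell
\end{equation}
such that $\Spec W[\frac1\omega]$ maps to $\Omega$. Over $W[\frac1\omega]$, both $p$ and $\rho$ are defined, and we get an isomorphism
\[
\psi\colon p^*E\xrightarrow{\ \sim\ }\rho^*E
\]
that is the identity modulo $\ell$.

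Put $\ov W=W\otimes_Tk[\tau^{\pm1}]$. Over $\ov W[\frac1\omega]$, the maps $p$ and $\rho$ factor through $\ov U$. By (b), we may define $g\in G(\ov W[\frac1\omega])$ by
\begin{equation}\label{g}
\psi(p^*\ov s)=(\rho^*\ov s)\cdot g.
\end{equation}
Then $g\equiv1$ modulo $\ell$. Choose generators $\xi_1,\dots,\xi_m$ of the $O$-algebra $\sO(G)$ that vanish at the identity. There are $b_i\in\ov W$ and $c'\geq1$ with
\begin{equation}\label{poles}
g^*\xi_i=\ell b_i/\omega^{c'}.
\end{equation}

\medskip\noindent\textbf{Step 3: perturbing the graph.}
Choose a multiple $N$ of $d$ with $N>cc'$, and put
\[
\Phi=y^{eN+d-1}(\beta y-\alpha w)+h^Nw^{d-1}\bigl((\tau-1)^2w+t^{d-1}y\bigr).
\]
This is a form of degree $eN+d$ in $(y,w)$. It has weight $0$ and degree at most $2d$ in $t$. Its first summand equals $\tau^{(eN+d)/d}z^{eN+d-1}\ell$. Define closed subschemes of $P$ by
\[
C'=\{\Phi=0\},\qquad Z'=\{\Phi=0,\ fh=0\}.
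\]
We check the hypotheses of Lemma \ref{patch} for the projection $C'\to C$.

\emph{The scheme $Z'$ is proper over $O$, and its closed fibres consist of the points of $\bz$.} View $\Phi$ as a form of degree $2d$ in $t$, and let $\widetilde Z\subset\bP^1_S\times_S\bP^1_S$ be cut out by $\Phi$ and $fh$. By \eqref{zeros}, there are two kinds of points in the closed fibres of $\widetilde Z$.
\begin{itemize}
\item If $y=0$, then $\Phi$ reduces to a unit times $(\tau-1)^2$. This has degree exactly $2d$ in $t$, so the condition $\Phi=0$ means that $\tau=1$.
\item If $h=0$, then $y\neq0$, and the condition $\Phi=0$ means that $[y:w]=\rho(t)$. In this case $t\neq0,\infty$, since $\rho$ vanishes at $0$ and $\infty$ on the closed fibres.
\end{itemize}
As $\widetilde Z$ is proper over $S$, it follows that $\widetilde Z$ does not meet $\{t=0\}\cup\{t=\infty\}$. Hence $\widetilde Z$ is the base change of $Z'$ along the surjection $\Spec S[t^{\pm1}]\to C^\circ$. The separated finite type $O$-scheme $Z'$ is thus the image of a proper $O$-scheme, so it is proper. The two cases above give $\bz_0$ and $\bz_1$.

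\emph{The map $C'\to C$ is \'etale at $\bz$.} It suffices to see that $\Phi$ has a simple zero on the fibre of $P\to C^\circ$ through each point of $\bz$. At $\bz_0$, set $w=1$. On the fibre, the first summand of $\Phi$ is divisible by $z^2$ and the second is $h^Nz$. At $\bz_1$, the first summand is a unit times $\ell$, and the second vanishes to order at least $N\geq2$.

Finally, $\bz$ lies on the section $r$, so its points have distinct images in $C$, with the same residue fields.

Lemma \ref{patch} now identifies $Z'$ with a closed subscheme $Z\subset C$. It lies in $C^\circ$, so it misses $0$ and $\infty$. Since $\Phi\in(\ell,h)$, the scheme $Z'$ contains $\{\ell=0,\ h=0\}$, whose image is $C\setminus C_1$. Hence $\rho^*E$ is defined on all of $C\setminus Z$.

\medskip\noindent\textbf{Step 4: gluing.}
Let $B=W/(\Phi)=\sO_{C',\bz}$. In $B$ we have
\[
\ell=h^N\delta\qquad\text{for some }\delta\in B.
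\]
Indeed, this can be checked locally: at $\bz_1$ it follows from $\Phi=0$, and at $\bz_0$ the element $h$ is a unit. Moreover, $h^{N-c}\delta\in\Jac(B)$, since $h$ vanishes at $\bz_1$, while $\ell$, and so also $\delta$, vanishes at $\bz_0$. By \eqref{omega},
\begin{equation}\label{unit}
\omega=h^c(1-bh^{N-c}\delta)\in h^cB^\times.
\end{equation}
Consequently, $\psi$ is defined over $B[\frac1h]$, and
\[
s'=\psi(p^*s)
\]
is a section of $\rho^*E$ over $B[\frac1{fh}]$. It spreads out to $C''\setminus Z'$ for a small open neighbourhood $C''\subset C'$ of $\bz$. Such a neighbourhood automatically contains $Z'$. By Lemma \ref{patch}, we may use $s'$ to glue $(\rho^*E)|_{C\setminus Z}$ with the trivial torsor on $C''$. The result is a $G$-torsor $\cE$ on $C$ with
\[
\cE|_0\simeq E|_{y=a},\qquad\cE|_\infty\simeq E|_{y=0}.
\]

\medskip\noindent\textbf{Step 5: the closed fibres.}
The ring $\ov B=\ov W/(\Phi)$ is the semilocal ring at $\bz$ of a curve that is \'etale over $\ov C$. The element $fh$ vanishes only at its closed points, so $\ov B\subset\ov B[\frac1{fh}]$. By \eqref{poles} and \eqref{unit}, the image of each $g^*\xi_i$ in $\ov B[\frac1{fh}]$ lies in $h^{N-cc'}\ov B$. Hence $g$ gives an element of $G(\ov B)$.

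By \eqref{g}, we have $\rho^*\ov s=s'\cdot g^{-1}$ over $\ov B[\frac1{fh}]$, and $s'$ extends to a section of $\cE$ over $C''$ by construction. By Lemma \ref{patch}~(ii), the section $\rho^*\ov s$ of $\cE$ over $\ov C\setminus Z$ therefore extends to $\ov C$. Thus $\cE$ is trivial on $\ov C$, and Lemma \ref{horrocks} completes the proof. \qed

\section{Torsors under a constant reductive group scheme}

We now deduce Theorem \ref{main} from the section theorem. For a domain $\Lambda$ and a reductive $\Lambda$-group scheme $G$, consider the following condition:
\begin{equation}\tag{GS}\label{GS}
\text{for all $m\geq0$ and all finite $\bx\subset\bA^m_\Lambda$, every generically trivial $G$-torsor over $\sO_{\bA^m_\Lambda,\bx}$ is trivial.}
\end{equation}
It passes from $\Lambda$ to polynomial and Laurent polynomial rings over $\Lambda$.

\begin{thm}\label{permanence}
Suppose that $(\Lambda,G)$ satisfies \eqref{GS}. Let $Q=Q_\Lambda(\boldsymbol\chi)$ for some $\boldsymbol\chi\in M^n$, and let $\bx$ be a finite subset of the vertex section. Then every generically trivial $G$-torsor $E$ over $O=\sO_{Q,\bx}$ is trivial.
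\end{thm}

\begin{proof}
We use induction on $|M|$ and then on $n$, for all $(\Lambda,G)$ at once. If $\chi_i=0$, then we may adjoin $y_i$ to $\Lambda$ and decrease $n$. If $n\leq1$, then $Q\simeq\bA^n_\Lambda$ and \eqref{GS} applies. So we assume that $n\geq2$ and that all the $\chi_i$ are nonzero. We may also assume that $\bx$ is the set of closed points of $\Spec O$. Put $\chi=\chi_n$, and let $d\geq2$ be its order. Spread $E$ out to an open $Q[\frac1h]$ containing $\bx$.

\medskip\noindent\emph{A generic section that is regular along an axis.}
Let $L=\Spec\Lambda[y_n^d]$. This is the closed subscheme of $Q$ given by $y_1=\dots=y_{n-1}=0$, and the inclusion of rings gives a retraction $Q\to L$. Let $L_x$ be the fibre of $L\to\Spec\Lambda$ through $x\in\bx$, and let $\boldsymbol\eta\subset Q[\frac1h]$ be the set of generic points of the lines $L_x$.

By Lemma \ref{slice}~(i) with $t=y_n$, the set $\boldsymbol\eta$ lies on the vertex section of a chart whose group $M/\langle\chi\rangle$ is smaller than $M$. By induction, $E$ has a section $s$ over $\sO_{Q,\boldsymbol\eta}$. In particular, $E|_L$ is generically trivial, so by \eqref{GS} it has a section $s_L$ over $\sO_{L,\bx}$. Write $s|_L=s_L\cdot\gamma$ with $\gamma\in G(\sO_{L,\boldsymbol\eta})$. Since $G$ is defined over $\Lambda$, we may pull $\gamma$ back along the retraction and replace $s$ by $s\gamma^{-1}$. Then $s|_L=s_L$.

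The section $s$ is defined over $Q[\frac1{fh}]$ for some $f\in\sO(Q)$ that is nonzero at every point of $\boldsymbol\eta$. Write $f|_{L_x}$ as a power of $y_n^d$ times a polynomial $f_x$ with nonzero constant term. By the Chinese remainder theorem, after clearing denominators, some element of $\Lambda[y_n^d]$ restricts on each $L_x$ to a nonzero scalar multiple of $f_x$. Multiply $h$ by this element. Then $f$ vanishes on $L_x[\frac1h]$ at most at the origin, where $s_L$ is regular. So the restriction of $s$ extends over all of $L_x[\frac1h]$.

\medskip\noindent\emph{Setting the last coordinate to zero.}
Let $S=O\otimes_{\sO(Q)}\Lambda[y_1,\dots,y_n]$, and let $a\in S_\chi$ be the image of $y_n$. As $\bx$ lies on the vertex section, $S$ is as in \S\ref{setup}. Pull $f$, $h$, $E$, and $s$ back along the graded map
\[
\Lambda[y_1,\dots,y_n]\to S[y],\qquad y_i\mapsto y_i\quad(i<n),\qquad y_n\mapsto y.
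\]
We have just arranged conditions (a) and (b) of Theorem \ref{section}. For (c), it suffices to show that the pullback of $E$ to $\Spec\Lambda[y_1,\dots,y_n,t^{\pm1}]_0[\frac1h]$ is Zariski locally trivial. This pullback is generically trivial. By Lemma \ref{slice}, each point of this scheme lies on the vertex section of a chart whose group is a quotient of $M/\langle\chi\rangle$. So (c) holds by induction, and Theorem \ref{section} gives $E|_{y=a}\simeq E|_{y=0}$.

The left side is the original torsor over $O$. The right side is the pullback of $E|_{\sO_{Q',\bx}}$ along the retraction of $Q$ onto the closed subscheme $Q'=Q_\Lambda(\chi_1,\dots,\chi_{n-1})$ given by $y_n=0$.

It remains to trivialize $E$ over $\sO_{Q',\bx}$. At the generic point of $Q'$, the function $y_1^{|M|}$ is nonzero, and $\chi_1\neq0$. By Lemma \ref{slice}~(ii) and induction on $|M|$, the torsor $E$ is trivial over the local ring of $Q$ at this point. Thus $E|_{Q'}$ is generically trivial, and we conclude by induction on $n$.
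\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof-main}
We use the following two theorems.
\begin{itemize}
\item (Guo--Liu \cite[Theorem~1.1]{GL}.) If $R$ is a Pr\"ufer ring and $G$ is a reductive $R$-group, then generically trivial $G$-torsors over the semilocal rings of an irreducible, affine, smooth $R$-scheme are trivial.
\item (Liu \cite[main theorem]{Liu}; over fields, \cite{FP} and \cite{Pan}.) Over a Noetherian semilocal ring that is flat and geometrically regular over a Dedekind ring or a field, generically trivial torsors under any reductive group are trivial.
\end{itemize}
Applied to the schemes $\bA^m_X$, they show that the domain $\Lambda=\sO(X)$ and the group $G$ satisfy \eqref{GS} in both cases of Theorem \ref{main}. By \S\ref{quotients}, the ring $A$ is a semilocal ring of some $Q_{\Lambda'}(\boldsymbol\chi)$ at points of the vertex section, where $\Lambda'$ is a Laurent polynomial ring over $\Lambda$. So Theorem \ref{permanence} applies. \qed

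\begin{eg}
Let $\mathcal B$ be an Azumaya $R$-algebra, and let $A$ be any local ring of $X\times V$. Then $H^1(A,\mathrm{SL}_1(\mathcal B))=A^\times/\mathrm{Nrd}(\mathcal B_A^\times)$, and likewise over $\Frac A$. By Theorem \ref{main}, a unit of $A$ that is a reduced norm over $\Frac A$ is a reduced norm over $A$. For instance, a unit in a local ring of a real simplicial toric variety that is a sum of four squares of rational functions is a sum of four squares in that ring.
\end{eg}

\appendix
\section{Counterexamples on toroidal singularities}\label{app}

Here we prove Theorem \ref{counter}. The source of the examples is a family of local divisor classes that does not come from a global one. This mechanism for producing locally trivial Azumaya algebras is classical, see \cite{Oja} and \cite{DF}.

\begin{lemma}\label{parity}
Let $Y$ be a toric variety over a field $k$, and let $x_1,\dots,x_r$ be points of $Y$ in distinct orbits of codimension $2$, along each of which $Y$ is the product of a torus and the cone $\Spec k[u^2,uv,v^2]$. Suppose that each invariant prime divisor contains exactly two of the $x_i$. Then $O=\sO_{Y,\{x_1,\dots,x_r\}}$ has a nontrivial, Zariski locally trivial $\PGL_2$-torsor.
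\end{lemma}

\begin{proof}
The group $\Cl(\sO_{Y,x_i})$ is $\bZ/2$, generated by either invariant divisor through $x_i$. The group $\Cl(O)$ is generated by the invariant divisors. Hence every class in $\Cl(O)$ is nonzero at an even number of the $x_i$.

Put $O_1=\sO_{Y,x_1}$, $O_2=\sO_{Y,\{x_2,\dots,x_r\}}$, and $O_{12}=O_1\otimes_OO_2$. The ring $O_{12}$ is regular, because the closure of the orbit of $x_1$ contains no other $x_i$. The reflexive ideal $I=(u^2,uv)\subset O_1$ therefore becomes invertible over $O_{12}$. It has two generators and its class has order $2$, so over $O_{12}$ we have
\[
I\oplus I\simeq I\oplus I^{-1}\simeq O_{12}^2.
\]
Glue $I\oplus I$ and $O_2^2$ along such an isomorphism to get a reflexive $O$-module $F$. Since $\End(I)=O_1$, the algebra $\End(F)$ is a $2\times2$ matrix algebra over both $O_1$ and $O_2$. It thus defines a Zariski locally trivial $\PGL_2$-torsor.

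If this torsor were trivial, then matrix units would give $F\simeq I'\oplus I'$ with $I'$ reflexive of rank one. Over $O_2$, the module $I'$ would be a summand of a free module. Over $O_1$, the same would hold for $\Hom(I,I')$. The class of $I'$ would then be nonzero at $x_1$ only, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
(i) The variety in question is $Q_k(\boldsymbol\chi)$, where $\boldsymbol\chi$ lists the three nonzero elements of $(\bZ/2)^2$. By Lemma \ref{slice}, the images of the three standard basis vectors of $\bA^3_k$ have the local form required in Lemma \ref{parity}. Each coordinate plane contains exactly two of them, so that lemma applies.

(ii) Let $Y$ be the quotient of $\bP^1_k\times\bP^1_k$ by $(s,t)\mapsto(-s,-t)$. This toric surface has four singular points, the images of $\{0,\infty\}^2$, and they satisfy the hypotheses of Lemma \ref{parity}. Let $O$ be their semilocal ring. The group $\Gamma=(\bZ/2)^2$ acts on $Y$ by inverting $s$ and $t$, and it permutes the four points simply transitively. Hence $O$ is a finite \'etale $\Gamma$-cover of $O^\Gamma$.

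The quotient of $\bP^1_k\times\bP^1_k$ by $\Gamma$ has the coordinates $u=s/(1+s^2)$ and $v=t/(1+t^2)$, both of which change sign with $(s,t)$. So $O^\Gamma$ is the local ring of $\Spec k[u^2,uv,v^2]$ at the origin, that is, $O^\Gamma\simeq A$. For $G=\Res_{O/A}\PGL_2$, Shapiro's lemma gives $H^1(A,G)=H^1(O,\PGL_2)$, compatibly with passage to fraction fields. Lemma \ref{parity} supplies the desired torsor.

(iii) Let $k'/k$ be a Galois extension with group $\Gamma$, and put $A'=(O\otimes_kk')^\Gamma$ for the diagonal action. By Galois descent, $A'\otimes_kk'\simeq O\otimes_kk'$, so $A'$ is finite \'etale over $A$. Its closed fibre is $\Spec k'$, so $A'$ is local. For the $k$-group $G=\Res_{k'/k}\PGL_2$, Shapiro's lemma gives $H^1(A',G)=H^1(O\otimes_kk',\PGL_2)$, again compatibly with passage to fraction fields. It remains to apply Lemma \ref{parity} to $Y_{k'}$. \qed

\end{document}
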